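# Finding independent columns as fast as computing the rank

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $A$ be a matrix with $N$ nonzero entries over any field. Cheung, Kwok and Lau compute $\rho=\min\{k,\operatorname{rank}A\}$ in time $O(N+\min\{k^\omega,kN\})$. Finding $\rho$ independent columns costs them $O((N+k^\omega)\log N)$, and later work has improved this only by logarithmic factors. We find such columns in expected time
$$O\big(N+\min\{\rho^\omega,\ \rho N\log N,\ \rho\beta\log^2N\}\big),$$
where $\beta\le N$ is the number of nonzeros in the sparsest set of $\rho$ independent columns. For an $n\times n$ matrix with $O(n)$ nonzeros, the cost of finding a column basis falls from $n^\omega$ to $n^2\log n$. For wide matrices with sparse columns, the bound is also a polynomial improvement for computing the rank. The main step reduces basis selection to sampling $O(\log n)$ null vectors.

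## 1. Introduction

### 1.1 Setting

The matrix $A\in F^{m\times n}$ is given as a list of its nonzero entries and has no zero row or column. We write $|M|$ for the number of nonzeros of a matrix $M$, and set $N=|A|\ge2$. The columns of $A$ are $a_1,\dots,a_n$. For $T\subseteq[n]$, the corresponding submatrix is $A_T$, its column space is $\operatorname{span}(T)$, and its rank is $\operatorname{rk}(T)$.

Given $k\ge1$, define:

- $\rho=\min\{k,\operatorname{rank}A\}$;
- $d=\max_j|a_j|$;
- $\beta=\min\{|A_J| : J\text{ is a set of }\rho\text{ independent columns}\}$.

Thus $\beta\le\min\{N,\rho d\}$. Column $j$ is a *pivot* if $a_j$ is not spanned by the earlier columns. The list of pivots is the *column rank profile*, that is, the lexicographically first basis.

We let $\omega\in(2,3]$ be any constant such that $s\times s$ matrices can be multiplied in $O(s^\omega)$ operations. Recent preprints allow any $\omega>9/4$ [OAI, ABZ]. Our proofs do not depend on them.

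Time counts field operations and word operations. Random field elements are drawn from a set $\Omega\subseteq F$ of sufficiently large polynomial size. As in [CKL, Lemma 2.1], a small finite field is replaced by an extension of degree $O(\log N)$, and operations are counted in the extension. This does not change which sets of columns are independent. "With high probability" means with probability $1-O(N^{-c})$, for any fixed integer $c\ge2$.

### 1.2 Previous results

**Rank.** Cheung, Kwok and Lau [CKL, Theorem 1.1] compute $\rho$ in time $O(N+\min\{k^\omega,kN\})$. The term $kN$ comes from Wiedemann's method [Wie, KS]. When the rank is not known in advance, they pay an extra logarithm on $N$. Chepurko, Clarkson, Kacham and Woodruff [CCKW] removed it for real matrices.

**Independent columns.** The bound of [CKL] is $O((N+k^\omega)\log n)$ over any field. Over the reals, [CCKW] reduced the overhead to a power of $\log\log n$. Cherapanamjeri, Silwal, Woodruff and Zhou [CSWZ] then obtained $O(N+r^\omega)$, where $r=\operatorname{rank}A$. Both improvements use subspace embeddings and leverage scores, which do not apply over finite fields.

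**Rank profile.** Storjohann and Yang [SY] compute it in time $(N+r^\omega)^{1+o(1)}$.

**Other sparse methods.** For an $n\times n$ matrix with $\tilde O(n)$ nonzeros, Eberly, Giesbrecht, Giorgi, Storjohann and Villard [EGGSV] compute the inverse or a basis of the null space in time $\tilde O(n^{3-1/(\omega-1)})$. Casacuberta and Kyng [CK] sped up this approach over finite fields using rectangular multiplication. These methods do not select a subset of the original columns.

To my knowledge, no earlier work finds a column basis of a general $n\times n$ matrix with $O(n)$ nonzeros in time $o(n^\omega)$.

### 1.3 New results

**Theorem 1 (main result).** Over any field, there are randomized algorithms that, with high probability, output $\rho$ linearly independent columns of $A$, and hence $\rho$ itself, in expected time

- **(a)** $O(N+\rho\cdot\min\{N,\rho d\}\cdot\log N)$;
- **(b)** $O(N+\rho\beta\log N\log 2d)$.

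The columns returned in (b) have at most $2\beta$ nonzeros in total. Both algorithms use $O(N)$ space and no fast matrix multiplication. Neither needs to know $\rho$ or $\beta$.

**Theorem 2.** Over any field, the first $\rho$ pivots of $A$ can be found with high probability in worst-case time $O(N+\rho^\omega)$.

Running these three algorithms in parallel, and stopping when the first one finishes, gives the bound in the abstract. The improvements are as follows.

1. *Finding a basis is polynomially faster* whenever $N\le\rho^{\omega-1-\varepsilon}$, over every field including the reals. For an $n\times n$ matrix with $O(n)$ nonzeros, the time is $O(n^2\log n)$.
2. *Computing the rank is polynomially faster for wide sparse matrices.* Take an $r\times r^2$ matrix of rank $\Theta(r)$ with $O(1)$ nonzeros per column. The previous bounds give $O(r^\omega)$. Theorem 1 gives $O(r^2\log r)$, within a logarithmic factor of the input size.
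3. *The bound $O(N+r^\omega)$ now holds over every field*, and it holds for the lexicographically first basis.

The method has two further consequences.

**Theorem 3 (black-box matrices).** Suppose that $A$ is accessible only through products $Ax$ and $A^Ty$, and that we know an integer $h$ with $\operatorname{rank}A\le h\le\min\{m,n\}$. Then a column basis can be found with probability at least $1-\delta$, using $O(h\log(2n/\delta))$ products, $O(h(m+n)\log(2n/\delta))$ other operations and $O(m+n)$ space. Here $|\Omega|$ is a sufficiently large polynomial in $n/\delta$.

**Theorem 4.** The column rank profile of an $n\times n$ matrix with $\tilde O(n)$ nonzeros can be found with high probability in expected time $\tilde O(n^{3-1/(\omega-1)})$.

The exponent in Theorem 4 is less than $\omega$ for every $\omega>2$. It tends to $2.2$ as $\omega\to9/4$.

Like those of [CKL], all our algorithms are Monte Carlo. For the rank alone, we do not improve the bound $O(\rho N)$ when $\beta=\Theta(N)$.

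### 1.4 Ideas and credit

The key step is Lemma 5. It decides half of the undecided columns, in expectation, from one left null vector and one right null vector. Its proof is a two-weight form of the threshold argument behind the isolation lemma [MVV]. Building a matroid basis by rounds of contraction and deletion goes back to Karp, Upfal and Wigderson [KUW].

Lemma 6 is essentially known [Wie, KS, EK, CEK+], and is proved here for completeness. Lemma 8 adapts the sampling lemma of Karger, Klein and Tarjan [KKT, Kar]. Nested half-samples are also used for real matrices in [CLM+].

The recursion in Section 5 follows the support-vector updates of Kavitha, Mehlhorn, Michail and Paluch [KMMP]. It is related to the online inversion of [SY].

## 2. The halving step

Call $j\in T$ a *coloop of $T$* if $a_j\notin\operatorname{span}(T\setminus\{j\})$. We maintain two disjoint sets of columns: an independent set $B$ of accepted columns, and a set $U$ of undecided columns.

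**Procedure $\mathrm{Halve}(B,U)$.**

1. Put each element of $U$ into a set $L$ independently with probability $1/2$. Let $T=B\cup L$.
2. Let $U^+=\{j\in L: j\text{ is a coloop of }T\}$.
3. Let $U^-=\{j\in U\setminus L: a_j\in\operatorname{span}(T)\}$.
4. Return $B'=B\cup U^+$ and $U'=U\setminus(U^+\cup U^-)$.

**Lemma 5.** The set $B'$ is independent, and $\operatorname{span}(B'\cup U')=\operatorname{span}(B\cup U)$. Each $j\in U$ belongs to $U'$ with probability exactly $1/2$.

*Proof.* A linear dependency among columns of $T$ cannot involve a coloop of $T$. So any dependency in $B'\subseteq T$ involves only $B$, which is independent.

We have $B'\cup U'=(B\cup U)\setminus U^-$. This set contains $T$, and $T$ spans every column in $U^-$. So the span is unchanged.

Fix $j\in U$ and condition on $L_0=L\setminus\{j\}$.

- If $a_j\in\operatorname{span}(B\cup L_0)$, then $j$ is discarded when $j\notin L$, and stays undecided when $j\in L$.
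- If $a_j\notin\operatorname{span}(B\cup L_0)$, then $j$ is accepted when $j\in L$, and stays undecided when $j\notin L$.

In both cases exactly one outcome of the coin for $j$ leaves it undecided. ∎

Start from $B=\emptyset$ and $U=[n]$. After $t$ steps, $U$ is nonempty with probability at most $n2^{-t}$. Once $U$ is empty, $B$ is a basis.

## 3. Implementing the step

We use two standard facts [GG].

- **Schwartz–Zippel.** A nonzero polynomial of degree $e$ vanishes at a random point with coordinates in $\Omega$ with probability at most $e/|\Omega|$.
- **Berlekamp–Massey.** If a sequence satisfies a linear recurrence of order at most $h$, then its monic minimal polynomial can be computed from its first $2h$ terms in time $O(h^2)$ and space $O(h)$.

**Lemma 6.** Let $M\in F^{m'\times n'}$ have rank $r$, and let $h\ge1$ be given with $r\le h\le m'+n'$. There is an algorithm that uses $O(h)$ products with $M$ and $M^T$, $O(h(m'+n'))$ other operations and $O(m'+n')$ space, and has the following guarantee. Except with probability $6h^2/|\Omega|$, it outputs $r$ and a vector $\Pi z$. Here $\Pi$ is a matrix whose image is $\ker M$, and $z\in\Omega^{n'}$ is drawn uniformly after $\Pi$ is determined.

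*Proof.* Choose random diagonal matrices $D_1,D_2$ and random vectors $u,v$. Put
$$G=D_1M^TD_2M,\qquad s_i=u^TG^{i+2}v.$$
Let $\chi$ be the characteristic polynomial of the restriction of $G$ to its image. By Cayley–Hamilton, $\chi(G)G=0$. So $\chi$ annihilates the sequence $(s_i)$, and $\deg\chi=\operatorname{rank}G\le r$.

Compute $s_0,\dots,s_{2h-1}$, and from them the minimal polynomial $g$ of the sequence. Output $\deg g$ and $g(G)z$, evaluated by Horner's rule. The cost is as stated. If $r=0$, then $g=1$ and the output is correct, so assume $r\ge1$.

Let $H=(s_{i+j})_{0\le i,j<r}$, and suppose that $\det H\ne0$. Then $\deg g\ge r$. Since $g$ divides $\chi$, we get $g=\chi$ and $\operatorname{rank}G=r$. Hence $\ker G=\ker M$.

The matrix $H$ is a product with $G^2$ as a factor, so $\operatorname{rank}G^2=r$. Thus $G$ is invertible on its image, and $g(0)\ne0$. Put $\Pi=g(G)$. Then $G\Pi=0$, and $\Pi$ acts on $\ker G$ as multiplication by $g(0)$. So the image of $\Pi$ is exactly $\ker M$.

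It remains to bound $\Pr[\det H=0]$. As a polynomial in the entries of $D_1,D_2,u,v$, the term $s_i$ has degree at most $2i+6$. So $\det H$ has degree at most $2r^2+4r\le6h^2$. By Schwartz–Zippel, it suffices to find one point, over some extension field, where it does not vanish.

Permute rows and columns so that the leading $i\times i$ minors of $M$ are nonzero for all $i\le r$. This only renames variables. For an indeterminate $t$, take
$$D_1=\operatorname{diag}(t,t^2,\dots,t^{n'}),\qquad D_2=\operatorname{diag}(t,t^2,\dots,t^{m'}).$$
By Cauchy–Binet, the sum of the principal $i\times i$ minors of $G$ is
$$e_i=\sum_{|I|=|J|=i}\det(M_{I,J})^2\,t^{\sigma(I)+\sigma(J)},$$
where $\sigma(I)$ is the sum of the elements of $I$. For $i>r$ we have $e_i=0$. For $i\le r$, the unique term of lowest order has $I=J=[i]$, so $e_i$ has $t$-adic valuation $i(i+1)$.

Up to sign, the $e_i$ are the coefficients of the characteristic polynomial of $G$. Its Newton polygon shows that, in an algebraic closure of $F((t))$, the matrix $G$ has nonzero eigenvalues $\lambda_1,\dots,\lambda_r$ with valuations $2,4,\dots,2r$. In particular they are distinct.

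Take corresponding eigenvectors $v_1,\dots,v_r$. Put $v=\sum_lv_l$, and choose $u$ with $u^Tv_l=1$ for all $l$. Then $s_i=\sum_l\lambda_l^{i+2}$, and
$$\det H=\prod_l\lambda_l^2\prod_{l<l'}(\lambda_l-\lambda_{l'})^2\ne0.\qquad∎$$

**Lemma 7.** Given $T\subseteq[n]$, in time $O(1+|T|\,|A_T|)$ we can compute:

- $\operatorname{rk}(T)$;
- the coloops of $T$;
- a test that decides, for any $j$, whether $a_j\in\operatorname{span}(T)$ in time $O(|a_j|)$.

All the answers are simultaneously correct, except with probability $14N^2/|\Omega|$.

*Proof.* The case $T=\emptyset$ is trivial. Otherwise let $M$ be $A_T$ with its zero rows removed. It can be formed in time $O(|A_T|)$, using a global array of length $m$ that is initialized once and cleaned after each use. Both dimensions of $M$ are at most $|A_T|$.

Apply Lemma 6 to $M$ and to $M^T$ with $h=|T|$. This gives the rank and vectors $x\in\ker M$ and $y\in\ker M^T$.

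An element $j\in T$ is a coloop exactly when coordinate $j$ vanishes on all of $\ker M$. We declare $j$ a coloop if $x_j=0$.

A column $a_j$ lies in $\operatorname{span}(T)$ exactly when it vanishes on the removed rows and its remaining part $\bar a_j$ is annihilated by all of $\ker M^T$. We check the first condition directly, and test the second by checking $y^T\bar a_j=0$.

If both applications of Lemma 6 succeed, an answer is wrong only when a nonzero linear form vanishes at a random point. At most $2n$ forms are involved. The total error probability is at most $(12n^2+2n)/|\Omega|$. ∎

**Proof of Theorem 3.** Run $\lceil\log_2(2n/\delta)\rceil$ halving steps from $(\emptyset,[n])$. In each step, apply Lemma 6 with the given $h$ to $A_T$ and to its transpose. A product with either matrix costs one black-box product. Read the coloops from $x$, and read all the span tests from the single product $A^Ty$.

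Each step makes an error with probability at most $(12h^2+2n)/|\Omega|$, so the total is at most $\delta/2$ for large enough $\Omega$. With correct tests, $U$ is nonempty at the end with probability at most $\delta/2$, by Lemma 5. ∎

## 4. Proof of Theorem 1

In Theorem 3, a product may touch all of $A$. To avoid this, we add columns to $U$ in random batches of doubling size. Columns that are already spanned are dropped, and each batch is followed by one halving step. This keeps $U$ small.

### 4.1 The algorithm

The algorithm takes an ordered partition $C_1,\dots,C_q$ of the columns into *classes*.

- For (a), there is a single class.
- For (b), $C_p=\{j:2^{p-1}\le|a_j|<2^p\}$, so $q\le\log_2 2d$.

Let $\ell=\lceil\log_2N\rceil$ and $\ell'=(c+1)\ell$. Start with $B=\emptyset$. For $p=1,\dots,q$, do the following.

1. Set $U=\emptyset$ and $S_0=C_p$. For $0\le i<\ell$, form $S_{i+1}$ by keeping each element of $S_i$ independently with probability $1/2$. Set $S_{\ell+1}=\emptyset$.
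2. For $i=\ell,\ell-1,\dots,-\ell'$, perform *round $i$*:
   - **Admit.** If $i\ge0$ and $\operatorname{rk}(B\cup U)<k$, find all $j\in S_i\setminus S_{i+1}$ with $a_j\notin\operatorname{span}(B\cup U)$. Then add them all to $U$.
   - **Halve.** Replace $(B,U)$ by $\mathrm{Halve}(B,U)$.
   - **Check.** If $|B|\ge k$, output the $k$ columns that entered $B$ first, breaking ties arbitrarily, and stop.
3. If $U\ne\emptyset$, stop and report failure.

After the last class, output $B$.

Each round uses Lemma 7 at most twice, with fresh randomness. Until Section 4.5, we analyze the *ideal* algorithm, in which Lemma 7 always answers correctly.

Define $\rho_0=0$ and
$$\rho_p=\min\{k,\operatorname{rk}(C_1\cup\dots\cup C_p)\},\qquad r_p=\rho_p-\rho_{p-1}.$$
Then $\sum_pr_p=\rho$.

### 4.2 Correctness

Fix a class $p$, and let $E=C_1\cup\dots\cup C_{p-1}$. We show by induction on $p$ that if class $p$ is reached, then at its start $B$ is a basis of $E$ and $|B|<k$. This is clear for $p=1$.

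Halving preserves $\operatorname{span}(B\cup U)$. Therefore, as long as no rank test has found $\operatorname{rk}(B\cup U)\ge k$, each round $i\ge0$ starts with
$$\operatorname{span}(B\cup U)=\operatorname{span}(E\cup S_{i+1})\tag{1}$$
and ends with span equal to $\operatorname{span}(E\cup S_i)$. Once the rank is at least $k$, no more columns are admitted.

Suppose the class ends with $U=\emptyset$ and the algorithm has not stopped. Then $\operatorname{rk}(B\cup U)=|B|<k$. So no admission was skipped, and $B$ is a basis of $E\cup C_p$. This completes the induction.

It follows that any output consists of $\rho$ independent columns, with exactly $r_p$ of them in class $p$. It also follows that at the start of every round,
$$|B\cap C_{p'}|\le r_{p'}\quad\text{for all }p'.\tag{2}$$
For completed classes, equality holds in (2). For the current class $p$, the set $B$ is an independent subset of $E\cup C_p$ of size less than $k$. So $|B|\le\rho_p$, while $|B\cap E|=\rho_{p-1}$.

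The last $\ell'$ rounds of a class admit nothing. By Lemma 5, class $p$ reports failure with probability at most $|C_p|2^{-\ell'}$. The sum over all classes is at most $N^{-c}$.

### 4.3 The undecided set stays small

Fix $p$ and $E$ as above. Regard the sets $S_i$ as drawn in advance, whether or not the class is reached. For $0\le i\le\ell$, define
$$V_i=\begin{cases}\{j\in S_i: a_j\notin\operatorname{span}(E\cup S_{i+1})\}&\text{if }\operatorname{rk}(E\cup S_{i+1})<k,\\ \emptyset&\text{otherwise.}\end{cases}$$
Put $V_i=\emptyset$ for $i<0$. By (1), every column admitted in round $i$ belongs to $V_i$.

**Lemma 8.** For every $i$, $\mathbb E\,|V_i|^2\le3r_p^2$.

*Proof.* If $r_p=0$, then either $\operatorname{rk}(E)\ge k$ or $E$ spans $C_p$. In both cases $V_i=\emptyset$. So assume $r_p\ge1$, which implies $\operatorname{rk}(E)=\rho_{p-1}$.

For $i=\ell$, we have $V_\ell\subseteq S_\ell$. The size of $S_\ell$ is binomial with mean at most $1$, so its second moment is at most $2$.

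For $0\le i<\ell$, condition on $S_i$, and reveal the coins that define $S_{i+1}$ one at a time. Let $W$ be the span of $E$ and the columns kept so far. Call $j$ *fresh* if, just before its coin is revealed, $\dim W<k$ and $a_j\notin W$. Freshness is determined before the coin is seen, so the coins of the fresh columns form a sequence of independent fair coins.

Each fresh column that is kept increases $\dim W$. After $r_p$ such columns we have $\dim W\ge\rho_p$. Then either $\dim W\ge k$ or $W=\operatorname{span}(E\cup C_p)$, so no later column is fresh.

Throughout, $W\subseteq\operatorname{span}(E\cup S_{i+1})$. So every element of $V_i$ is fresh and is not kept. Hence $|V_i|$ is stochastically dominated by the number of tails before the $r_p$-th head. That number has mean $r_p$ and variance $2r_p$, so its second moment is $r_p^2+2r_p\le3r_p^2$. ∎

Let $Z_i$ and $Z_i'$ be the sizes of $U$ just before and just after the halving step of round $i$. Both are defined to be zero if the round is not executed, and $Z'_{\ell+1}=0$. Write $\|X\|=(\mathbb EX^2)^{1/2}$.

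**Lemma 9.** For every $i$, $\|Z_i\|\le6r_p$.

*Proof.* We have $Z_i'\le Z_i$. By Lemma 5, the expectation of $Z_i'$, conditioned on everything before the halving step, is $Z_i/2$. Therefore
$$\mathbb E\,(Z_i')^2\le\mathbb E\,Z_iZ_i'=\tfrac12\,\mathbb E\,Z_i^2.$$
Also $Z_i\le Z'_{i+1}+|V_i|$. With $Z_{\ell+1}=0$, the triangle inequality and Lemma 8 give
$$\|Z_i\|\le\|Z_{i+1}\|/\sqrt2+\sqrt3\,r_p.$$
Since $6/\sqrt2+\sqrt3<6$, the claim follows by downward induction on $i$. ∎

### 4.4 Running time

Forming the classes and the sets $S_i\setminus S_{i+1}$ takes expected time $O(N+q\ell)$. Each column is tested for admission at most once, so the admission tests cost $O(N)$ in total.

By Lemma 7 and (2), the rest of round $i$ costs
$$O\big(1+(\rho+Z_i)\,|A_{B\cup U}|\big),\tag{3}$$
where $B$ and $U$ are taken just before the halving step. There are $O(q\log N)$ rounds.

**Part (a).** We have $|A_{B\cup U}|\le\min\{N,(\rho+Z_i)d\}$, and Lemma 9 gives $\|\rho+Z_i\|\le7\rho$. So (3) has expectation $O(\min\{\rho N,\rho^2d\})$. Since $q=1$, the bound follows.

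**Part (b).** Let $J$ be any set of $\rho$ independent columns, sorted by class. At most $\rho_{p-1}$ of its columns lie in classes before $p$. So its columns in positions $\rho_{p-1}+1,\dots,\rho_p$ each have at least $2^{p-1}$ nonzeros. Taking $J$ to be the sparsest such set gives
$$\sum_pr_p2^p\le2\beta.\tag{4}$$
Hence the output has at most $2\beta$ nonzeros.

By (2) and (4), during class $p$ we have $|A_{B\cup U}|\le2\beta+2^pZ_i$. Lemma 9 and (4) give $\|2^pZ_i\|\le12\beta$. By Cauchy–Schwarz,
$$\mathbb E\big[(\rho+Z_i)(2\beta+2^pZ_i)\big]\le7\rho\cdot14\beta.$$
So each of the $O(\log N\log 2d)$ rounds has expected cost $O(\rho\beta)$.

### 4.5 Errors in the tests

There are $O(\log^2N)$ calls to Lemma 7. If $|\Omega|\ge N^{c+3}$, the actual execution agrees with the ideal one except with probability $O(N^{-c})$.

Every execution, correct or not, takes time $O(N^2\log^2N)$. Since $c\ge2$, executions with an error add only $O(\log^2N)$ to the expected time.

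The sets $S_i\setminus S_{i+1}$ are disjoint, and each call to Lemma 7 uses $O(N)$ space. So the total space is $O(N)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use the sparse compression of Cheung, Kwok and Lau.

**Fact 10** ([CKL, Lemmas 2.3 and 2.4, Theorem 2.5]). Given $m$ and $K$, one can sample in time $O(m)$ a matrix $Q$ with $m$ columns, at most $11K$ rows, and at most two nonzeros per column. It maps any fixed set of at most $K$ independent vectors to independent vectors, except with probability $O(1/K)+K/|\Omega|$.

**Lemma 11.** Let $K$ be a power of two. In time $O(N+K^\omega)$, one can compute an increasing list of at most $K$ columns of $A$ that is always independent. Except with probability $O(1/K+K^2/|\Omega|)$, it is the list of the first $\min\{K,\operatorname{rank}A\}$ pivots.

*Proof.* Compute $A'=QA$ in time $O(N)$, and call its columns $a'_j$. It has at most $2N$ nonzeros. Pad it with zero rows to have $11K$ rows. Choose a random $K\times11K$ matrix $R$, with rows $R_1,\dots,R_K$.

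Keep a global pointer that moves from left to right through the columns, and call $\mathrm{Scan}(R)$. On a matrix $P$ with $s$ rows, $\mathrm{Scan}(P)$ works as follows.

- **If $s=1$:** advance the pointer to the next column $j$ with $Pa'_j\ne0$. Append $j$ to the output and return $(j)$. If there is no such column, end the whole computation with the current output.
- **If $s>1$:** split the rows into a top half $P_1$ and a bottom half $P_2$. Compute $J_1=\mathrm{Scan}(P_1)$. Set
$$P_2'=P_2-(P_2A'_{J_1})(P_1A'_{J_1})^{-1}P_1.$$
Compute $J_2=\mathrm{Scan}(P_2')$, and return $J_1$ followed by $J_2$.

*The inverses exist.* We claim that if $\mathrm{Scan}(P)$ returns $J$, then $PA'_J$ is nonsingular. This is clear for $s=1$. For $s>1$, we have $P_2'A'_{J_1}=0$. So $\binom{P_1}{P_2'}A'_J$ is block triangular, and its diagonal blocks are nonsingular by induction. It is obtained from $PA'_J$ by invertible row operations.

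*The output is independent.* Number the leaves of the recursion from left to right. Let $y_i$ be the row vector at leaf $i$, and let $j_i$ be the column chosen there.

In a call that covers leaves $t+1,\dots,t+s$, row $i$ of $P$ lies in $R_{t+i}+\operatorname{span}(R_1,\dots,R_t)$ and annihilates $a'_{j_1},\dots,a'_{j_t}$. This holds at the root, and the first child inherits it directly. The second child inherits it because $P_2'-P_2$ consists of combinations of rows of $P_1$, and $P_2'A'_{J_1}=0$. At the leaves this gives
$$y_i\in R_i+\operatorname{span}(R_1,\dots,R_{i-1}),\qquad y_ia'_{j_l}=0\quad(l<i).\tag{5}$$
Since $y_ia'_{j_i}\ne0$, the chosen columns are independent in $A'$, and therefore in $A$.

*The output is the list of pivots.* Let $J^*=(j_1^*,\dots,j_e^*)$ be the first $e=\min\{K,\operatorname{rank}A\}$ pivots of $A$. By Fact 10, $A'_{J^*}$ has full column rank, except with probability $O(1/K)+K/|\Omega|$. In that case, for $i\le e$, the leading $i\times i$ minor of $RA'_{J^*}$ is a nonzero polynomial of degree $i$ in the entries of $R$. So all these minors are nonzero, except with probability $K^2/|\Omega|$. Assume that they are.

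Suppose that $i\le e$ and $j_l=j_l^*$ for all $l<i$. Every column before $j_i^*$ is spanned by $j_1^*,\dots,j_{i-1}^*$, in $A$ and hence in $A'$. By (5), leaf $i$ skips all such columns.

If we had $y_ia'_{j_i^*}=0$, then (5) would give a nontrivial dependency among the rows of the leading $i\times i$ submatrix of $RA'_{J^*}$. That is impossible, so $j_i=j_i^*$. If $e<K$, then leaf $e+1$ skips all the remaining columns, and the computation ends.

*Cost.* The leaves examine each column at most once, at total cost $O(N+K)$. An internal call with $s$ rows performs one inversion and $O(K/s)$ multiplications of square matrices of order $s/2$. There are $K/s$ such calls. Since $\omega>2$, their total cost is
$$\sum_{s=2,4,\dots,K}O\big(K^2s^{\omega-2}\big)=O(K^\omega).\qquad∎$$

**Proof of Theorem 2.** Start with the least power of two $K\ge N^{1/\omega}$. Apply Lemma 11, and double $K$ until either the list has fewer than $K$ entries or $K\ge k$. Output the final list, truncated to at most $k$ entries.

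The lists are always independent, so $K$ is doubled only when $K\le\rho$. Thus the last value of $K$ is at most $2\max\{N^{1/\omega},\rho\}$. Every value used satisfies $K^\omega\ge N$, so each call costs $O(K^\omega)$. These costs form a geometric series with sum $O(N+\rho^\omega)$.

For large enough $\Omega$, the error probabilities sum to $O(N^{-1/3})$. Repeat the procedure $3c$ times independently. Among the longest lists obtained, return the lexicographically least. The first $\rho$ pivots form the lexicographically least independent list of length $\rho$, so one correct repetition suffices. ∎

**Remark.** For a given $k$, the bound $O(N+\min\{k^\omega,kN\log N\})$ for finding $\rho$ independent columns also holds in the worst case. If $k\le N^{1/3}$, Theorem 2 takes time $O(N)$. Otherwise apply Fact 10 with $K=k$, and then apply Theorem 3 to $QA$ with $h=O(k)$ and $\delta=N^{-c}$. Repeat this $3c$ times and keep the largest output, truncated to $k$ columns. This takes time $O(kN\log N)$.

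## 6. Proof of Theorem 4

We use two published results.

- A nonsingular $n\times n$ matrix with $\tilde O(n)$ nonzeros, over any field, can be inverted by a Las Vegas algorithm in expected time $\tilde O(n^{3-1/(\omega-1)})$ [EGGSV, Section 4].
- The column rank profile of a matrix with at most $s$ rows and columns can be computed deterministically in time $O(s^\omega)$ [DPS].

First find a row basis by applying Theorem 3 to $A^T$, and delete the other rows. This does not change the dependencies among the columns. So we may assume that $A$ has full row rank.

Split the columns into $q=\lceil n^{1-2/\omega}\rceil$ consecutive intervals $I_1,\dots,I_q$, each of length $O(n^{2/\omega})$. Start with $B=\emptyset$. For $p=1,\dots,q$, set $U=I_p$ and perform $O(\log n)$ halving steps. This takes time $\tilde O(qn^2)$. By Lemmas 5 and 7, with high probability, $B\cap(I_1\cup\dots\cup I_p)$ is a basis of the first $p$ intervals for every $p$.

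Invert $A_B$, after padding it to order $n$ with an identity block. (Cut off and restart the inversion at twice its expected time bound, and give up after $O(\log n)$ attempts.) Then compute $X=A_B^{-1}A$ in time $O(nN)=\tilde O(n^2)$. The matrix $X$ has the same pivots as $A$.

Index the rows of $X$ by $B$. The columns in the first $p$ intervals span exactly the coordinate subspace on the rows $B\cap(I_1\cup\dots\cup I_p)$. Taking the quotient by the span of the first $p-1$ intervals, we see that $j\in I_p$ is a pivot of $X$ if and only if it is a pivot of the diagonal block $X_{B\cap I_p,\,I_p}$.

Each block has dimensions $O(n^{2/\omega})$, so its pivots can be found in time $O(n^2)$. The total time is
$$\tilde O\big(n^{3-2/\omega}+n^{3-1/(\omega-1)}\big).$$
The second term dominates, because $2/\omega\ge1/(\omega-1)$ for $\omega\ge2$. ∎
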